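# Ground state energy and charge clustering of a dilute large polaron gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fröhlich Hamiltonian for electrons in a neutralizing background is studied in the thermodynamic limit, without approximations, for every electron-phonon coupling and every ratio $0<\epsilon_\infty/\epsilon_0<1$. At low density $\rho$ the first two terms of the energy per electron are determined, with error $O(\rho^{1/2})$. They describe a classical jellium of multipolarons with a definite charge $n_*$. It is proved that almost all electrons belong to such clusters, that the structure factor reaches the height $n_*$ at wave vectors of order $\rho^{1/3}$, and that the density mode is soft there. Clusters of several electrons appear below the binding threshold of isolated polarons and not above it.

PACS: 71.38 (Polarons)

## I. INTRODUCTION

In a doped polar crystal the attraction carried by the longitudinal optical phonons cancels most of the Coulomb repulsion when $\eta=\epsilon_\infty/\epsilon_0$ is small. It is natural to ask whether the carriers then remain a uniform liquid. De Filippis, Cataudella and Iadonisi [1] replaced the phonons by a static two-electron potential and treated the resulting gas in the random phase and Hubbard approximations. For $\alpha\simeq6$ and $\eta=0.01$ they found a collective mode that softens at finite wave vector. They interpreted it as a charge density wave instability, accompanied by a metastable bipolaron.

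Other treatments of the gas are also approximate. The liquid has been studied by perturbation theory [2] and by variational methods [3,4] built on the Lee-Low-Pines (LLP) transformation [5]. The Wigner crystal of single polarons has been studied with trial path integrals [6]. The rigorous results known to me concern finitely many polarons without a background: stability and absence of binding [7], and binding at strong coupling [8–10].

The closest rigorous work deals with another model. Frank, Lewin and Seiringer [11] proved that the dilute classical liquid drop model forms a jellium of optimal droplets. Their energy formula has the same shape as the one found here, but their lower bound gives no rate. The additional difficulties for polarons are zero-point motion, Fermi statistics and the retarded interaction.

Here the full Hamiltonian is treated at small positive density. The energy is obtained in Theorem 1, the charge correlations in Theorem 2, and the condition for multi-electron clusters in Theorem 3. Long-range order is not proved.

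Section II defines the model and develops the method. Section III treats the energy, the structure factor and the collective mode. Section IV discusses the cluster size as the coupling grows.

## II. THEORETICAL FRAMEWORK

Energies are measured in units of $\hbar\omega_l$ and lengths in units of the polaron radius. The $N$ electrons are fermions, spinless or of spin 1/2, on a cubic torus of side $\Lambda$ and volume $V$. The Hamiltonian of Ref. [1] is

$$H=\sum_ip_i^2+\sum_{q\ne0}a_q^\dagger a_q+\sum_{i,\,q\neq0}\sqrt{\frac{4\pi\alpha}{Vq^2}}\,\big(a_qe^{iq\cdot x_i}+{\rm h.c.}\big)+U\sum_{i<j}G(x_{ij}).\tag{1}$$

Here $x_{ij}=x_i-x_j$, $G(x)=V^{-1}\sum_{q\ne0}4\pi q^{-2}e^{iq\cdot x}$ and $U=2\alpha/(1-\eta)$. The statically screened repulsion is $\delta=U-2\alpha>0$.

All Hamiltonians are quadratic forms on states of finite kinetic energy and phonon number, defined by the Lieb-Yamazaki commutator estimate [12]. That estimate is unaffected when the couplings are multiplied by a bounded function of the mode. It also shows that $H$ is the norm resolvent limit of operators with finitely many coupled modes. Since the other modes have a unit gap, $H$ has a ground state, with energy $E$.

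The limit $V\to\infty$ is taken first, at fixed $\rho=N/V$, and the symbols $o(\cdot)$ refer to it. Positive constants $C,c$ depend only on $\alpha$, $U$ and the spin.

Let $H_n$ be the corresponding Hamiltonian of $n$ electrons in $\mathbb R^3$, with repulsion $U\mathcal V$, where $\mathcal V=\sum_{i<j}|x_{ij}|^{-1}$. Let $E_n$ be its lowest energy, and $E_n(R)$ the lowest energy with all electrons in a ball of radius $R$. Put

$$e_*=\inf_nE_n/n,\qquad\Delta_n(R)=E_n(R)-ne_*\ge0.\tag{2}$$

Call $n$ an *optimal size* if $\liminf_{R\to\infty}R\Delta_n(R)=0$. This selects clusters that have energy $e_*$ per electron and are bound, because separate fragments repel each other with energy of order $\delta/R$. The largest optimal size is denoted by $n_*$. Its existence is shown in Sec. II C.

Two published results are needed at this stage. First, $e_*>-\infty$ whenever $U>2\alpha$ (Ref. [7], Theorem 3). As an infimum of affine functions, $e_*$ is concave in $\sqrt\alpha$. Hence, at fixed $U$ and for small $t\geq 0$,

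$$e_*\big((1+t)^2\alpha\big)\ge e_*(\alpha)-Ct.\tag{3}$$

Second, the classical jellium energy on the torus obeys [13]

$$J(M):=\min_{y_1,\dots,y_M}\sum_{a<a'}G(y_a-y_{a'}),\qquad\lim_{M\to\infty}\frac{\Lambda J(M)}{M^{4/3}}=e_J.\tag{4}$$

It is known that $e_J$ lies between the Lieb-Narnhofer bound, about $-1.4508$, and the bcc value, about $-1.4442$.

We also use $G(x)=1/|x|+O(1/\Lambda)$ and Newton's theorem. For a radial probability measure $\mu$ supported in a ball smaller than the torus,

$$G*\mu=G-Y_\mu+\frac{2\pi}{3V}\int|x|^2d\mu,\qquad Y_\mu=\frac1{|x|}-\mu*\frac1{|x|}\ge0.\tag{5}$$

For the uniform measure on a sphere of radius $b$, $Y_\mu$ equals $Y_b(x):=(1/|x|-1/b)_+$.

### A. Elimination of the long wavelength phonons

We use a smooth version of the Fefferman-de la Llave decomposition [14]. Take a smooth radial $u\ge0$, supported in the unit ball, with $\int_0^\infty(u*u)(s)\,ds=1$. Introduce modes $m=(r,z)$, with $r>0$ and $z\in\mathbb R^3$, and couplings

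$$g_m(x)=\sqrt\alpha\,r^{-5/2}u\Big(\frac{x-z}r\Big),\qquad\int g_m(x)g_m(y)\,dr\,dz=\frac\alpha{|x-y|}.\tag{6}$$

In Fourier space this says $\int_0^\infty r|\hat u(rq)|^2dr=4\pi/q^2$. Thus each Fröhlich phonon is a normalized combination of the new modes, and the orthogonal combinations are uncoupled. All frequencies equal one, so the two descriptions are equivalent.

For a set $\mathcal A$ of modes let

$$T[\mathcal A]=\sum_ip_i^2+\int_{\mathcal A}\Big(a_m^\dagger a_m+\sum_ig_m(x_i)(a_m+a_m^\dagger)\Big)dm .$$

Write $H'\succeq H''$ if every state of $H'$ has a counterpart for $H''$, possibly mixed, with no larger energy, the same statistics and the same distribution of electron positions. The relation survives the addition of a function of the positions to both sides. Uncoupled modes can be added or removed freely.

**Lemma 1.** *Let $\mathcal B$ be disjoint from $\mathcal A$. Suppose that $D(x,y)=\int_{\mathcal B}g_m(x)g_m(y)dm$ and $\tau(x)=\int_{\mathcal B}|\nabla g_m(x)|^2dm$ are bounded. Then*

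$$T[\mathcal A]-\sum_{i,j}D(x_i,x_j)\ \preceq\ T[\mathcal A\cup\mathcal B]\ \preceq\ T[\mathcal A]-\sum_{i,j}D(x_i,x_j)+\sum_i\tau(x_i).\tag{7}$$

*Moreover, multiplying the couplings by a function $0\le\theta(m)\le1$ gives a Hamiltonian $\succeq$ the original one.*

*Proof.* For the left inequality, complete the square in $\mathcal B$ and trace out these modes. For the right one, put them in the LLP coherent state of amplitude $-\sum_ig_m(x_i)$. The amplitude is real, so the kinetic energy has no cross term and increases by exactly $\sum_i\tau(x_i)$.

For the last statement, add a copy of each mode, in its vacuum, with coupling $\sqrt{1-\theta^2}\,g_m$. A rotation of each pair gives one mode with coupling $g_m$ and one uncoupled mode. ∎

Let $\alpha K_\ell(x-y)$ be the part of the integral (6) with $r<\ell$. Then $0\le K_\ell\le1/|x|$, and $K_\ell=0$ for $|x|\ge2\ell$. The modes with $r\ge\ell$ have $D(x,x)=\alpha\|u\|_2^2/\ell$ and $\tau=\alpha\|\nabla u\|_2^2/3\ell^3$. Define the finite range Hamiltonian

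$$h_\ell=T[r<\ell]+2\alpha\sum_{i<j}K_\ell(x_{ij})-N\alpha\|u\|_2^2/\ell ,$$

with $N$ replaced by $n$ when there are $n$ electrons. Lemma 1 gives

$$h_\ell+\delta\mathcal V\ \preceq\ H_n\ \preceq\ h_\ell+\delta\mathcal V+Cn/\ell^3,\tag{8}$$

$$h_\ell+\delta\sum_{i<j}G-o(N)\ \preceq\ H\ \preceq\ h_\ell+\delta\sum_{i<j}G+CN/\ell^3+o(N).\tag{9}$$

For (9) one must account for the missing $q=0$ modes. Put $\beta=V^{-1}\int K_\ell=o(1)$. The eliminated kernel is $\alpha(G-K_\ell+\beta)$, so the remaining pair potential is $\delta G+2\alpha K_\ell-2\alpha\beta$. The $q=0$ modes in $h_\ell$ couple only to $N$ and shift the energy by $-\alpha\beta N^2$. The two constants cancel up to $\alpha\beta N$. Finally, $D(x,x)$ and $\tau$ tend to their values in $\mathbb R^3$.

Equation (9) is a controlled form of the idea of Ref. [1]. The phonons above the scale $\ell$ can be replaced by a static potential, with error $O(\ell^{-3})$ per electron at any density.

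### B. A local bound on the energy

The next estimate uses a sliding localization in the spirit of Refs. [7,15]. It is carried out on operators, since path integral inequalities are not available for fermions.

**Lemma 2.** *For $\ell\ge1$, $b$ large and any number $n$ of electrons, in $\mathbb R^3$ or on a torus much larger than $b$ and $\ell$,*

$$h_\ell+\delta\sum_{i<j}Y_b(x_{ij})\ge n\big(e_*-C_0/b-C_0/\ell^3\big).\tag{10}$$

*Proof.* Take a grid of cubes $Q_s$ of side $L\in[b/4,b/2]$, commensurate with the torus, with a uniformly random offset. Put $\chi_s^2=1_{Q_s}*\zeta^2$, where $\zeta$ is real, smooth, even, supported in the unit ball, and $\int\zeta^2=1$. Then $\sum_s\chi_s^2=1$. The function $I=\sum_s|\nabla\chi_s|^2$ is at most $\|\nabla\zeta\|_2^2$ and vanishes beyond unit distance from the faces. Its average over the offset is therefore at most $C/L$.

Let $P(x-y)$ be the average of $\sum_s\chi_s^2(x)\chi_s^2(y)$. It satisfies $P(x)\le\mathbb E(1-|x+\xi|_\infty/L)_+$, where $\xi$ is a symmetric random vector with $|\xi|\le2$. For $|x|_\infty\le L-2$, Jensen's inequality gives $P\le1-|x|_\infty/L$. For larger $|x|_\infty$ we have $P\le4/L$, and $P=0$ beyond $L+2$. For $L\ge50$ these bounds imply

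$$P(x)/|x|\le Y_{2L}(x)\le Y_b(x).\tag{11}$$

Call a mode *inner* if $z$ is farther than $r+1$ from the faces, and *outer* otherwise. An inner mode is supported where one $\chi_s$ equals 1. A given mode is outer with probability $w(r)\le6(r+1)/L$.

For each offset, modify $h_\ell$ on the modes with $r<1$. Set the outer couplings to zero and divide the inner ones by $1-w(r)$. The average of the modified operators is exactly $h_\ell$, so it suffices to bound each of them.

Eliminate the outer modes with $1\le r<\ell$ by the left side of (7). Their kernel obeys $0\le D\le\alpha K_\ell$, so the remaining pair potential $2(\alpha K_\ell-D)$ is nonnegative. Assign each electron a label $s$ by the IMS localization formula, at the cost $\sum_iI(x_i)$, and discard the pair potential between different labels. Electrons with different labels now couple to different modes. Antisymmetry is retained within each label.

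Add $\delta/|x_{ij}|$ for every pair with equal labels. By (11), the average cost of this step is covered by the $Y_b$ term in (10).

Now consider the $n_s$ electrons with label $s$ as a system in $\mathbb R^3$. Use the right side of (7) to restore the outer modes with $1\le r<\ell$ and all modes with $r\ge\ell$. The average cost per electron is at most

$$C\int_1^\infty r^{-4}\,\frac{r+1}L\,dr+\frac C{\ell^3}\le\frac CL+\frac C{\ell^3}.$$

The resulting Hamiltonian has repulsion $U\mathcal V$ and couplings between $0$ and $(1-12/L)^{-1}g_m$. By the last part of Lemma 1 and by (3), it is at least $n_s(e_*-C/L)$. Summing over $s$ and averaging over the offset proves (10). ∎

### C. Clusters

Take a partition $\sum_s\chi_s^2=1$ with $\chi_s$ supported in a ball $B(y_s,\ell)$ and $\sum_s|\nabla\chi_s|^2\le C/\ell^2$. For each set $\nu$ of occupation numbers of these balls, define

$$\Phi_\nu^2=\sum\prod_i\chi_{s_i}^2(x_i),$$

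where the sum runs over the labelings $(s_i)$ with occupations $\nu$. The $\Phi_\nu$ are symmetric, so they preserve the statistics; a related device is used in Ref. [10]. They satisfy $\sum_\nu\Phi_\nu^2=1$. By the Schwarz inequality, the IMS error is at most $C/\ell^2$ per electron.

In a sector $\nu$, join occupied balls whose centres are within $4\ell$. The connected components $\gamma$ are called *clusters*. Each contains a definite number of electrons, and different clusters are more than $2\ell$ apart. Consequently $h_\ell\ge\sum_\gamma h^\gamma$, where the $h^\gamma$ act on different electrons and different modes.

A cluster of $n$ electrons fits in a ball of radius $5n\ell$. Hence (8) gives

$$h^\gamma+\delta\mathcal V^\gamma\ge ne_*+\Delta_n(5n\ell)-Cn/\ell^3.\tag{12}$$

This also holds on a large torus when $n$ is bounded.

**Lemma 3.** *(a) The set of optimal sizes is finite and not empty.*

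*(b) If $n$ is optimal, then $E_n=ne_*$ and $\Delta_n(R)\le C/R^2$ for large $R$.*

*(c) There is $A\ge2$ such that, for large $\ell$, every cluster with $n>n_*$ electrons satisfies*

$$h^\gamma+\delta\sum_{i<j\in\gamma}Y_{A\ell}(x_{ij})\ge n(e_*+c/\ell).\tag{13}$$

*Proof.* Choose an integer $n_1$ with $\delta n_1/4\ge C_0+2$, and put $b=(4n_1+2)\ell$. In a cluster with $n>n_1$, connectedness implies that each electron has at least $n_1$ others within distance $b$. At such distances $Y_{2b}-Y_b=1/2b$. Lemma 2 then gives, for large $\ell$,

$$h^\gamma+\delta\sum_{i<j\in\gamma}Y_{2b}\ge n(e_*+1/b)\qquad(n>n_1).\tag{14}$$

Suppose that no $n\le n_1$ is optimal. By (12) and (14), every cluster then has energy at least $e_*+c/\ell$ per electron. Dropping the repulsion between clusters gives $E_n/n\ge e_*+c/\ell-C/\ell^2$ for all $n$. For large $\ell$ this contradicts the definition of $e_*$.

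Next decompose an $n$-electron state confined to a ball of radius $R$, using $\ell=R/10n$. A sector with one cluster fits in a ball of radius $R/2$. A sector with several clusters has a repulsion of at least $\delta/2R$ between them. Therefore

$$\Delta_n(R)\ge\min\{\Delta_n(R/2),\ \delta/2R\}-C_n/R^2.\tag{15}$$

For $n>n_1$, Eq. (14) allows the first entry to be replaced by $c/R$. Such $n$ are thus not optimal, which proves (a).

Let $n$ be optimal, so that clearly $E_n=ne_*$. Take $R_0$ so large that $C_n/R^2\le\delta/8R$ for $R\ge R_0$. If $R\ge R_0$ and $R\Delta_n(R)\le\delta/4$, then (15) gives

$$\Delta_n(R/2)\le\Delta_n(R)+C_n/R^2 .$$

In particular, the condition $R\Delta_n(R)\le\delta/4$ is inherited by $R/2$. Start from radii $R_j\to\infty$ with $R_j\Delta_n(R_j)\to0$, and halve them until they first fall below a given $R\ge R_0$. Summing the errors and using the monotonicity of $\Delta_n$ gives $\Delta_n(R)\le4C_n/3R^2$. This proves (b).

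For $n_*<n\le n_1$ we have $\Delta_n(5n\ell)\ge c/\ell$. Insert this in (12), use $Y_{A\ell}\ge1/|x|-1/A\ell$, and take $A$ large. Together with (14), this proves (c). ∎

## III. LOW DENSITY AT ARBITRARY COUPLING

### A. The total ground state energy

**Theorem 1.** *Let $\alpha>0$ and $0<\eta<1$, and put*

$$e_0(\rho)=e_*+e_J\,\delta\,n_*^{2/3}\rho^{1/3}.$$

*For all sufficiently small $\rho$,*

$$-C\rho^{2/3}-o(1)\le E/N-e_0(\rho)\le C\rho^{1/2}+o(1).\tag{16}$$

*Upper bound.* The trial state parallels that of Ref. [11]. Take $M=\lceil N/n_*\rceil$ points $y_a$ that minimize (4).

An argument due to Lieb shows that these points are at least $d$ apart, where $4\pi d^3(M-1)/3=V$. Indeed, $y_1$ minimizes $v(x)=\sum_{a\ge2}G(x-y_a)$. Let $\mu$ be uniform on the ball of radius $d$. Then $v(x)-Y_\mu(x-y_2)$ is superharmonic in $B(y_2,d)$, while $Y_\mu$ is positive inside the ball and zero on its boundary. So $v$ has no global minimum inside that ball.

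Put $\ell=\rho^{-1/4}$, which is much smaller than $d$. In each ball $B(y_a,\ell)$ place $n_*$ electrons in a rotation-averaged state. By Lemma 3(b) and (8), this state can be chosen so that $h_\ell+\delta\mathcal V$ has expectation at most $n_*e_*+C/\ell^2$. Different balls use different modes, so the antisymmetrized product of these states is admissible.

By (5), each pair of electrons in different balls contributes at most $\delta[G(y_a-y_{a'})+C\ell^2/V]$. If $n_*$ does not divide $N$, put fewer electrons at a site where $\sum_{a'\ne a}G(y_a-y_{a'})\ge2J(M)/M$. This raises the energy by at most $O(1)$. Equation (9) now gives

$$E\le Ne_*+\delta n_*^2J(M)+CN(\ell^{-2}+\rho\ell^2)+o(N).$$

With (4), this is the upper bound in (16).

*A classical inequality.* Consider integer charges $1\le q_a\le n_*$ with sum $N$, and let $F$ of them be smaller than $n_*$. At any positions, their energy $W=\sum_{a<a'}q_aq_{a'}G(y_a-y_{a'})$ satisfies

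$$W\ge N\rho^{1/3}\big[e_Jn_*^{2/3}+c(F/N)^{4/3}\big]-o(N).\tag{17}$$

To prove this, replace each $q_a$ by a random charge $Q_a\in\{0,n_*\}$ with mean $q_a$. Independent choices would leave the mean energy unchanged, because $W$ is affine in each charge. We gain energy by correlating nearby charges.

For $F\ge2$, divide the torus into $\lfloor(F/2)^{1/3}\rfloor^3$ equal cubes, and pair the deficient charges within each cube. This produces at least $F/4$ pairs, each at distance at most $C(V/F)^{1/3}$. For each pair draw $\xi$ uniformly in $[0,1]$ and set

$$Q_a=n_*1_{\{\xi<q_a/n_*\}},\qquad Q_{a'}=n_*1_{\{1-\xi<q_{a'}/n_*\}}.$$

The covariance is $-\min\{q_aq_{a'},(n_*-q_a)(n_*-q_{a'})\}\le-1$. Make all other choices independent. Then

$$W\ge n_*^2\,\mathbb EJ(M)+cF^{4/3}V^{-1/3}-CN/\Lambda,$$

where $M=\sum_aQ_a/n_*$ has mean $N/n_*$ and variance at most $N$. Hence $\mathbb EM^{4/3}\le(1+o(1))(N/n_*)^{4/3}$. Since $e_J<0$, Eq. (4) gives (17).

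*Lower bound.* Apply (9) and the cluster decomposition at a large scale $\ell$. In a given sector, call a cluster *small* if it has at most $n_*$ electrons. We use the following notation:

- $B$ is the set of electrons outside the small clusters, and $N_B$ is their number.
- $P_B$ is the number of pairs in $B$ at distance at most $A\ell$.
- $F$ is the number of clusters with fewer than $n_*$ electrons.

Construct a random system of point charges, making all choices independently. Replace each small cluster by its total charge, placed on one of its electrons chosen uniformly. Displace each electron of $B$ by a uniformly oriented vector of length $b=2A\ell$. Let $W$ be the energy of these charges.

The first operation preserves the mean interaction between distinct clusters. By (5), displacing one member of a pair raises its mean interaction by at most $Cb^2/V$. Displacing both members gives at most $G-Y_b+Cb^2/V$. Therefore

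$$\sum_{i<j}G\ge\mathbb EW+\sum_{\gamma\ {\rm small}}\mathcal V^\gamma+\sum_{i<j\in B}Y_b-C\rho\ell^2N_B-o(N).$$

We have $Y_b\ge Y_{A\ell}$, and the difference equals $1/b$ for $|x|\le A\ell$. Use (12) for the small clusters and (13) for the others. In the sector,

$$h_\ell+\delta\sum_{i<j}G\ge Ne_*+\delta\,\mathbb EW+\Big(\frac c\ell-C\rho\ell^2\Big)N_B+\frac\delta bP_B-\frac{CN}{\ell^3}-o(N).\tag{18}$$

Fix $\sigma>0$ so small that the coefficient of $N_B$ is at least $c/2\ell$ whenever $\ell\le\sigma\rho^{-1/3}$. Insert (17) and add the IMS error. Every state then satisfies

$$\langle H\rangle\ge Ne_0-\frac{CN}{\ell^2}+c\Big\langle\frac{N_B+P_B}\ell+N\rho^{1/3}\Big(\frac FN\Big)^{4/3}\Big\rangle-o(N).\tag{19}$$

The average on the right includes the sector, with weight $\Phi_\nu^2$. The choice $\ell=\sigma\rho^{-1/3}$ proves the lower bound in (16). ∎

### B. The static structure factor

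Let $n_i(r)$ be the number of electrons within distance $r$ of electron $i$, counting $i$ itself and periodic images. Put

$$r_1=10n_*\rho^{-1/4},\qquad r_2=2\sigma\rho^{-1/3},\qquad S(q)=\frac1N\Big\langle\Big|\sum_ie^{iq\cdot x_i}\Big|^2\Big\rangle .$$

Fix a smooth even $f\ge0$, supported in $1/2\le|q|\le1$, with $\int f=1$. Define the shell average

$$\bar S(k)=\frac{(2\pi)^3}{Vk^3}\sum_qf(q/k)S(q).$$

**Theorem 2.** *For small $\rho$, every ground state satisfies*

$$\frac1N\Big\langle\sum_i\sup_{r_1\le r\le r_2}|n_i(r)-n_*|\Big\rangle\le C\rho^{1/8}+o(1),\tag{20}$$

$$|\bar S(k)-n_*|\le C_f\big(\rho^{1/8}+k^2\rho^{-1/2}+\rho^{4/3}k^{-4}\big)+o(1).\tag{21}$$

Thus all but a vanishing fraction of the electrons have exactly $n_*-1$ close partners, and no other neighbour out to a distance of order $\rho^{-1/3}$. The averaged structure factor has a plateau of height $n_*$ for $\rho^{1/3}\ll k\ll\rho^{1/4}$.

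*Proof.* Compare (19) with the upper bound in (16), and apply Jensen's inequality to the term containing $F$. For $\rho^{-1/4}\le\ell\le\sigma\rho^{-1/3}$ we obtain

$$\langle N_B+P_B\rangle\le C\rho^{1/6}N+o(N),\qquad\langle F\rangle\le C\rho^{1/8}N+o(N).$$

At $\ell=\rho^{-1/4}$, an electron in a cluster of size $n_*$ has $n_i(r_1)\ge n_*$. At most $N_B+n_*F$ electrons are not in such a cluster.

At $\ell=\sigma\rho^{-1/3}$, all neighbours within $r_2=2\ell$ belong to the same cluster. Hence $\sum_i(n_i(r_2)-n_*)_+\le N_B+2P_B$. Since $n_i(r)$ is monotone, these two observations prove (20).

Let $\varphi(x)=\int f(q)e^{iq\cdot x}dq$. By Poisson summation,

$$\bar S(k)=N^{-1}\Big\langle\sum_{i,j}\varphi(kx_{ij})\Big\rangle,$$

where $j$ also runs over periodic images. For $|x_{ij}|\le r_1$ we have $\varphi=1+O(k^2r_1^2)$. By (20), these terms give $n_*+O(\rho^{1/8}+k^2r_1^2)$, and those with $r_1<|x_{ij}|\le r_2$ give $O(\rho^{1/8})$.

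For the remaining terms, divide space into cubes of diameter comparable to $r_2$ and not exceeding it. Applying $2mm'\le m^2+m'^2$ to their occupation numbers gives

$$\sum_in_i(R)\le C(R/r_2)^3\sum_in_i(r_2)\qquad(R\ge r_2).$$

Since $|\varphi(x)|\le C_f|x|^{-4}$, a sum over dyadic shells bounds these terms by $C_f(kr_2)^{-4}$. This proves (21). ∎

Equations (16) and (18) also show that the point charges representing the clusters have, on average, the least classical jellium energy, up to a relative error $O(\rho^{1/6})$.

### C. Collective excitation spectrum

Given $0<\varepsilon<1/2$, take $k=K\rho^{1/3}$ with $K$ large. The weights in $\bar S$ sum to $1+o(1)$. For small $\rho$ and large $V$, Eq. (21) therefore provides a wave vector with

$$K\rho^{1/3}/2\le|q|\le K\rho^{1/3},\qquad S(q)\ge n_*-\varepsilon.\tag{22}$$

For comparison, a uniform Hartree-Fock state has $S(q)\le1$ at every $q\neq0$.

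Let $\mu_q$ be the spectral measure of $H-E$ in the vectors $\sum_ie^{\pm iq\cdot x_i}\Psi$, averaged over the two signs, where $\Psi$ is the ground state. Its mass is $NS(q)$. Its first moment is $Nq^2$, by the $f$-sum rule. The mean energy of the density mode is thus $\Omega(q)=q^2/S(q)$.

By the Schwarz inequality, the static susceptibility obeys

$$\chi(q)=\frac2V\int\frac{d\mu_q(\omega)}{\omega}\ge\frac{2\rho S(q)^2}{q^2}.$$

The screened plasma frequency is $\omega_p^0=(8\pi\delta\rho)^{1/2}$. At the wave vector (22), with constants depending on $K$,

$$\frac{\Omega(q)}{\omega_p^0}\le C\rho^{1/6},\qquad\frac{\epsilon_0}{\epsilon(q,0)}=1-\frac{4\pi\delta}{q^2}\chi(q)\le-c\rho^{-1/3}.\tag{23}$$

A soft mode at finite wave vector and a negative static dielectric function are the two signatures of instability discussed in Ref. [1]. Both appear in the exact dilute gas. However, they also occur when $n_*=1$, where they reflect ordinary Wigner correlations. The effect specific to the phonon-mediated attraction is a plateau higher than one.

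## IV. INTERMEDIATE AND STRONG COUPLING

Let $U_c(\alpha)\ge2\alpha$ be the smallest repulsion above which $E_n=nE_1$ for every $n$. It is finite by Theorem 1 of Ref. [7].

**Theorem 3.** *(a) One has $n_*\ge2$ for $2\alpha<U<U_c$, and $n_*=1$ for $U>U_c$.*

*(b) For spinless electrons and every $M$ there is $\eta_M>0$ with the following property: if $0<\eta<\eta_M$, then $n_*\ge M$ for all sufficiently large $\alpha$.*

*Proof.* If $U<U_c$, monotonicity in $U$ gives $E_n<nE_1$ for some $n$. Then $e_*<E_1$, so the size 1 is not optimal.

Now let $U_c<U'<U$, and suppose that some $n\ge2$ is optimal at $U$. In a ball of radius $R$ one has $\mathcal V\ge1/2R$. Lemma 3(b) gives, for large $R$,

$$E_n(U')\le nE_1+C/R^2-(U-U')/2R<nE_1 .$$

This contradicts $U'>U_c$ and proves (a).

For (b), let $\mathcal E_n(\lambda)$ be the Pekar-Tomasevich energy of $n$ spinless fermions at $\alpha=1$ and $U=\lambda$. Two results are used:

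- For each $n\ge2$ there is $\lambda_n>2$ such that $\mathcal E_n<\mathcal E_j+\mathcal E_{n-j}$ for $0<j<n$ and $2<\lambda<\lambda_n$ (Lewin [9]).
- For fixed $n$ and $\lambda=U/\alpha$, one has $E_n/\alpha^2\to\mathcal E_n(\lambda)$ as $\alpha\to\infty$ (Anapolitanos and Hott [10]).

Choose $\eta$ so small that $\lambda=2/(1-\eta)<\lambda_{2n}$ for all $n<M$. For large $\alpha$ we then have $E_{2n}<2E_n$ for all these $n$. None of them is optimal. ∎

For spin 1/2, the singlet bipolaron binds at large $\alpha$ and small $\eta$ [8], so the interval in (a) is not empty. Variational calculations place its onset near $\alpha\simeq6$–$7$ [1]. Part (b) is stated for spinless electrons because that is the setting in which Refs. [9,10] are quoted here.

Reference [1] left open whether binding at zero density survives at finite density. Theorems 2 and 3 show that it does in a whole interval of small densities, in the ground state itself and for almost all the electrons.

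## V. CONCLUSIONS

For every coupling and every $0<\eta<1$, the dilute Fröhlich gas has energy per electron

$$e_*+e_J(U-2\alpha)\,n_*^{2/3}\rho^{1/3}+O(\rho^{1/2}).$$

Its electrons form clusters of charge $n_*$, which minimize the classical jellium energy to leading order. The structure factor reaches $n_*$, and the density mode softens at wave vectors of order $\rho^{1/3}$. The tendency to charge inhomogeneity found approximately in Ref. [1] is thereby established, at low density, for the full retarded interaction.

Two questions remain. The density range of the theorems has not been evaluated numerically, so no claim is made for the window $10^{19}$–$10^{21}\,{\rm cm}^{-3}$ of Ref. [1]. Also, no Bragg peak has been proved. Periodic order of the clusters is tied to the crystallization conjecture for classical three-dimensional jellium.
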